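\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{framed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PCP}{\mathsf{PCP}_{1,1/2}}
\newcommand{\COL}{3\text{-}\mathsf{COLOR}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Test}{\mathsf{Test}}
\DeclareMathOperator{\poly}{poly}

\title{Orbits, Symmetrization, and PCPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amireddy, Behera, Srinivasan, Sudan and Willumsgaard constructed a constant-query PCP for $3$-coloring on any vertex set $V\subseteq\F_q^m$ of extension degree $d$ and Macaulay complexity $k$. It uses $O((k+m)\log q)$ random bits and symbols of $O(d\log q)$ bits. Two instances of it, composed once, give the PCP theorem. We give a simpler proof of their theorem, with a bound that does not involve $k$.

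We place the vertices on an orbit of a group of affine maps, and certify that a polynomial vanishes on the orbit by a single invariant polynomial. The PCP then consists of two polynomials subject to three identities. No ideals, Macaulay bases or sum-check protocols are needed. We also include a short analysis of the low-degree test, which the original proof imports, so that the theorem is proved from first principles.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we give a short and self-contained proof of the main theorem of Amireddy, Behera, Srinivasan, Sudan and Willumsgaard~\cite{ABSSW25}. That theorem provides a family of constant-query PCPs in which randomness can be traded against alphabet size. At one end of the family the randomness is logarithmic. At the other end the alphabet is constant and the randomness is an arbitrarily small power of the input size. One composition of the two proves the PCP theorem~\cite{AS98,ALMSS98}, for which earlier proofs used two compositions~\cite{ALMSS98} or logarithmically many~\cite{Din07}.

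The central step in an algebraic PCP is to check that a polynomial vanishes on a prescribed set. This was first done with the sum-check protocol~\cite{LFKN92}, and later by Ben-Sasson and Sudan~\cite{BS08} with a certificate of membership in the vanishing ideal. The proof in~\cite{ABSSW25} extends the second method to general sets. It introduces Macaulay bases, proves that they behave well under products, and gives an algorithm for finding a smallest one. It then applies the resulting test twice, in a proof made of five polynomials. The low-degree test and the local corrector are quoted from~\cite{ALMSS98}.

We replace the ideal theory by symmetry. Our proof has two polynomials and one vanishing test, whose analysis rests on a chain of three equalities. Granted the same two standard tools, the whole argument is in Sections~\ref{sec:orbits}--\ref{sec:main}. Appendix~\ref{app:ldt} proves those tools as well.

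\subsection{Overview of Our Construction}

\paragraph{Choosing the vertex set.} If every function on $V\subseteq\F_q^m$ extends to a polynomial of degree $d$, then $|V|\le\binom{m+d}{d}$. This is all that we use about $V$. Colorability does not depend on the names of the vertices, so we move them to an orbit $\Gamma o$ of a group $\Gamma$ of affine maps, over a field of our choice. Cyclic shifts and translations give a large enough orbit in dimension $O(m)$, together with a polynomial $\delta$ of degree $O(d)$ that equals $1$ at $o$ and $0$ on the rest of the orbit.

\paragraph{Zero-on-orbit testing.} To show that $P$ vanishes on an orbit, the prover writes down
\begin{equation}\label{eq:S}
S(z,w)=\sum_{g\in\Gamma}P(gz)\,\delta(gw).
\end{equation}
This polynomial is invariant under $(z,w)\mapsto(gz,gw)$, and it satisfies $S(z,o)=P(z)$ and $S(o,w)=0$. Conversely, any $S$ with these three properties forces
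\[
P(go)=S(go,o)=S(o,g^{-1}o)=0 .
\]
Each property can be checked at one random point. Invariance needs only one random $g$, because a proper subgroup contains at most half of a group.

\paragraph{PCPs from zero-on-orbit tests.} In characteristic $3$, a graph is $3$-colorable exactly when its vertices can be given field values with $(\chi(u)-\chi(v))^2=1$ on every edge. No separate check that the values are legal colors is required. Thus there is only one polynomial whose vanishing must be certified.

\paragraph{Low-degree testing.} Our verifier makes only affine substitutions. It is therefore enough to know that the decoded functions have low degree on every line. We get this, and local correction along with it, from one lemma: if half the points of a line can be decoded, then all of them can. A first application shows that every point of the space can be decoded. A second shows that the decoded values have low degree on every line.

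\paragraph{Related constructions.} The closest work is~\cite{ABSSW25} itself. We take from it the product sets of unit vectors, the arithmetization on pairs of vertices (which it bases on~\cite{BS08}), and the idea of packing many auxiliary polynomials into one by adding variables. We do not reprove its vanishing test for arbitrary varieties, which the main theorem does not require.

The sum~\eqref{eq:S} is a polynomial form of the \emph{fibre certificate} of Gay and Jeronimo~\cite{GJ26}, which they use to build PCPs of length $O(n\log n)$ from codes on arithmetic cubical complexes. Their auxiliary words correspond to the slices $S(\cdot,w)$, one for each orbit of coordinates. They require a constant number of free orbits, and they verify the words through the parity checks of the code. Here the number of orbits is unbounded, so we treat $w$ as a variable and test invariance directly. Automorphisms of codes were used in PCPs earlier, for instance in~\cite{BGHSV06,BKKM16}. Expressing a coloring by one quadratic equation per edge is also an old idea; see Bayer~\cite{Bay82} for a version with roots of unity.

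The soundness of the line--point test is due to~\cite{RS96,AS98,ALMSS98}. Our appendix uses the error-locator method of~\cite{Sud92,PS94} and the random surface familiar from~\cite{RS96,FS95}. Its contribution is only the shorter arrangement described above.

Goldreich~\cite{Gol25} obtained the constant-alphabet end of the family by a different route, using sum-check and the Hadamard code. The authors of~\cite{ABSSW25} have since proved the PCP theorem with code concatenation in place of composition~\cite{ABSSW26}. That proof starts from the PCP of~\cite{ABSSW25}, which it describes as the simplest known of its kind, and from the line--point test. These are the two ingredients that we simplify.

\section{Formal Statement of Our Results}\label{sec:results}

All logarithms are binary. We write $\COL$ for the language of $3$-colorable graphs.

\subsection{PCPs}

\begin{definition}[The class PCP]
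A language is in $\PCP[r,\ell,a]$ if it has a verifier of the following kind. On an input of length $n$, the verifier tosses at most $r$ coins and runs in time $\poly(n2^r)$. It nonadaptively reads at most $\ell$ symbols of a proof, each of at most $a$ bits. Every input in the language has a proof that is always accepted. For every other input, each proof is rejected with probability at least $1/2$.
\end{definition}

The \emph{extension degree} of a nonempty set $V\subseteq\F_q^m$ is the least $d$ such that every function $V\to\F_q$ is the restriction of a polynomial of total degree at most $d$. Its \emph{Macaulay complexity} is the least number $k$ of polynomials $g_i$ vanishing on $V$ such that every $P$ vanishing on $V$ can be written as $\sum_i h_ig_i$ with $\deg(h_ig_i)\le\deg P$. We will use only that $k\ge0$.

\begin{theorem}[Main Theorem, {\cite[Theorem 2.3]{ABSSW25}}]\label{thm:main}
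For some absolute constants $c$ and $\ell$ the following is true. Suppose that $\F_q$ has odd characteristic, that $V\subseteq\F_q^m$ has extension degree $d$ and Macaulay complexity $k$, and that $q\ge cd^3$. Then $\COL$ on the vertex set $V$ belongs to $\PCP[c(k+m)\log q,\ \ell,\ cd\log q]$, with proofs of length at most $q^{c(k+m)}$.
\end{theorem}

In Section~\ref{sec:main} we prove the following stronger form.

\begin{theorem}\label{thm:strong}
For some absolute constants $c$ and $\ell$, and all positive integers $m,d,n$ with $n\le\binom{m+d}{d}$, $\COL$ on $n$-vertex graphs belongs to $\PCP[cm\log(2d),\ \ell,\ cd\log(2d)]$, with proofs of length at most $(2d)^{cm}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:strong}]
Restriction to $V$ maps the polynomials of degree at most $d$ onto $\F_q^V$. Comparing dimensions gives $|V|\le\binom{m+d}{d}$. If $|V|=1$, the verifier needs no proof. Otherwise $m,d\ge1$, and Theorem~\ref{thm:strong} applies. We may assume $c\ge2$, so that $2d\le q$.
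\end{proof}

As statements, both theorems are consequences of the PCP theorem. Their value lies in having direct proofs from which the PCP theorem can be derived. The two ends of the family are as follows.

\begin{corollary}\label{cor:ends}
$\COL$ on $n$-vertex graphs belongs to $\PCP[O(\log n),O(1),\poly(\log n)]$. For every fixed integer $K\ge1$, it also belongs to $\PCP[O_K(n^{1/K}),O(1),O(K\log(2K))]$.
\end{corollary}

\begin{proof}
We have $\binom{m+d}{d}\ge\max\{(d/m)^m,(m/d)^d\}$. For the first claim take $m=\lceil\log n/\log\log n\rceil$ and $d=m\lceil\log n\rceil$. For the second take $d=K$ and $m=K\lceil n^{1/K}\rceil$.
\end{proof}

Section~\ref{sec:composition}, which is not needed for the main theorem, checks that our verifier still yields the PCP theorem after one composition.

\begin{theorem}[PCP Theorem]\label{thm:pcp}
$\COL$ on $n$-vertex graphs belongs to $\PCP[O(\log n),O(1),1]$.
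\end{theorem}

\section{Preliminaries}

Throughout, $\eps=10^{-5}$, $D$ is a positive integer, and $\F$ is a field of characteristic $3$ and size
\[
Q\ge D^2/\eps .
\]
Random choices are uniform and independent unless we say otherwise.

A function $F:\F^N\to\F$ has \emph{line degree} at most $j$ if, for all $z,b\in\F^N$, the map $t\mapsto F(z+tb)$ is given by a polynomial of degree at most $j$. Polynomials of total degree at most $j$ have this property. It is preserved by linear combinations and affine substitutions, and the bounds add under products.

\begin{fact}[Distance]\label{fact:distance}
A nonzero function $F$ of line degree at most $j$ vanishes on at most a $j/(Q-1)$ fraction of $\F^N$.
\end{fact}

\begin{proof}
Fix $z$ with $F(z)\ne0$. For each $b$, at most $j$ values of $t$ give $F(z+tb)=0$. For random $b\in\F^N$ and $t\in\F\setminus\{0\}$, the point $z+tb$ is uniform.
\end{proof}

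\paragraph{3-colorability.} Fix an $\F_3$-linear map $\lambda:\F\to\F_3$ with $\lambda(1)=1$. Since $(\alpha-\beta)^2=1$ means $\alpha-\beta=\pm1$, we have the following.

\begin{fact}\label{fact:colors}
Distinct $\alpha,\beta\in\F_3$ satisfy $(\alpha-\beta)^2=1$. If $\alpha,\beta\in\F$ satisfy $(\alpha-\beta)^2=1$, then $\lambda(\alpha)\ne\lambda(\beta)$.
\end{fact}

\subsection{Low-degree Testing and Local Correction}

A \emph{table} on $\F^N$ consists of a function $f:\F^N\to\F$ and, for each pair $z,b\in\F^N$, a univariate polynomial $L_{z,b}$ of degree at most $D$. We access a table through two procedures.

\begin{framed}
\noindent $\Read(z)$: Choose $b\in\F^N$ and $t\in\F$. Reject if $L_{z,b}(t)\ne f(z+tb)$. Otherwise return $L_{z,b}(0)$.

\medskip
\noindent $\Test$: Choose $z\in\F^N$. Accept if $\Read(z)$ returns $f(z)$, and reject otherwise.
\end{framed}

The \emph{honest table} of a polynomial $F$ of degree at most $D$ has $f=F$ and $L_{z,b}(t)=F(z+tb)$. On it, $\Test$ always accepts and $\Read(z)$ always returns $F(z)$. The converse is a form of the standard line--point theorem. We prove it in Appendix~\ref{app:ldt}.

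\begin{theorem}[Low-degree testing and local correction]\label{thm:ldt}
Suppose that $\Test$ rejects a table with probability at most $\eps$. Then there is a function $F$ of line degree at most $D$ such that, for every $z$, the probability that $\Read(z)$ returns a value other than $F(z)$ is at most $0.01$. (Rejecting does not count as returning a value.)
\end{theorem}

\section{Orbits}\label{sec:orbits}

\begin{definition}
An \emph{orbit of degree $\Delta$} in $\F^N$ is a triple $(\Gamma,o,\delta)$. Here $\Gamma$ is a group of invertible affine maps of $\F^N$, $o\in\F^N$ is a point, and $\delta$ is a polynomial of degree at most $\Delta$ with $\delta(o)=1$ and $\delta(go)=0$ for all $g\in\Gamma\setminus\{1\}$.
\end{definition}

The points $go$ are distinct, so $|\Gamma|\le Q^N$. Every $\psi:\Gamma\to\F$ has the \emph{extension}
\[
\widehat\psi(x)=\sum_{g\in\Gamma}\psi(g)\,\delta(g^{-1}x),
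\]
which has degree at most $\Delta$ and satisfies $\widehat\psi(go)=\psi(g)$. The \emph{product} of orbits $(\Gamma,o,\delta)$ and $(\Gamma',o',\delta')$ is the orbit $(\Gamma\times\Gamma',\,(o,o'),\,\delta(x)\delta'(y))$. Dimensions and degrees add under products.

\begin{lemma}[Large orbits]\label{lem:orbit}
Let $m,d\ge1$ and $Q\ge6d$. For some $M\le3m$ there is an explicit orbit of degree $18d$ in $\F^M$ with $|\Gamma|\ge\binom{m+d}{d}$.
\end{lemma}

\begin{proof}
Put $\mu=\min(m,d)$ and $\nu=\lceil m/\mu\rceil$. Let $H$ be an additive subgroup of $\F$ whose size is the least power of $3$ that is at least $6d/\mu$. The group $\mathbb Z_\nu\times H$ acts on $\F^\nu\times\F$ by cyclically shifting the first $\nu$ coordinates and translating the last. With the point $((1,0,\dots,0),0)$ and the polynomial
\[
x_1\prod_{h\in H\setminus\{0\}}(1-y/h),
\]
it forms an orbit of degree $|H|\le18d/\mu$. The product of $\mu$ copies has degree $18d$ and dimension $\mu(\nu+1)\le3m$. Its size is
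\[
(\nu|H|)^\mu\ \ge\ \Big(\frac{6\max(m,d)}{\mu}\Big)^{\mu}\ \ge\ \Big(\frac{3(m+d)}{\mu}\Big)^{\mu}\ \ge\ \binom{m+d}{\mu}=\binom{m+d}{d}.\qedhere
\]
\end{proof}

\section{Zero-on-Orbit Test}\label{sec:zero}

Let $(\Gamma,o,\delta)$ be an orbit of degree $\Delta$ in $\F^N$. Given functions $P$ on $\F^N$ and $S$ on $\F^N\times\F^N$, the test chooses $z,w\in\F^N$ and $g\in\Gamma$ and checks
\begin{equation}\label{eq:test}
S(z,o)=P(z),\qquad S(o,w)=0,\qquad S(gz,gw)=S(z,w).
\end{equation}

\begin{lemma}[Zero-on-Orbit Test]\label{lem:zero}
\leavevmode
\begin{enumerate}
\item \textbf{Completeness.} If $P$ is a polynomial vanishing on $\Gamma o$, then some polynomial $S$ of degree at most $\deg P+\Delta$ always passes the test.
\item \textbf{Soundness.} If $P$ and $S$ have line degree at most $j$, and $P$ does not vanish on all of $\Gamma o$, then the test fails with probability at least $\frac12\big(1-\frac{j}{Q-1}\big)$.
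\end{enumerate}
\end{lemma}

\begin{proof}
For completeness, take $S(z,w)=\sum_{h\in\Gamma}P(hz)\delta(hw)$. At $w=o$ only the term $h=1$ survives. At $z=o$ every term is zero. Replacing $(z,w)$ by $(gz,gw)$ permutes the terms.

For soundness, the equations~\eqref{eq:test} cannot hold for all $z,w,g$, since they would give
\[
P(go)=S(go,o)=S(o,g^{-1}o)=0\qquad\text{for all }g\in\Gamma .
\]
So either one of the first two is not an identity, or the elements $g$ for which the third is an identity form a proper subgroup. In both cases, for at least half of all $g$, some equation is not an identity in $(z,w)$. Apply Fact~\ref{fact:distance} to the difference of its two sides.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We prove Theorem~\ref{thm:strong}. Set $D=108d$, and let $Q$ be the least power of $3$ that is at least $D^2/\eps$. Thus $Q=(2d)^{O(1)}$. Take the orbit $(\Gamma,o,\delta)$ in $\F^M$ from Lemma~\ref{lem:orbit}, and identify the $n$ vertices of the input graph with distinct elements of $\Gamma$.

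The product of this orbit with itself has degree $36d$, group $\Gamma^2$ and base point $\bar o=(o,o)$. Let $\widehat E$ be the extension of the indicator function of the edge set $E\subseteq\Gamma^2$. The verifier can evaluate $\widehat E$ by itself. For $\chi:\F^M\to\F$, define
\[
P_\chi(x,y)=\widehat E(x,y)\,\big((\chi(x)-\chi(y))^2-1\big).
\]
Then $P_\chi$ vanishes on $\Gamma^2\bar o$ if and only if
\begin{equation}\label{eq:edges}
(\chi(uo)-\chi(vo))^2=1\qquad\text{for every }(u,v)\in E .
\end{equation}

\paragraph{Oracles.} The proof consists of two tables: one on $\F^M$ for a function $\chi$, and one on $\F^{2M}\times\F^{2M}$ for a function $S$.

\paragraph{Description of the verifier.} The verifier repeats the following round a constant number of times, and accepts if every round accepts.

\begin{framed}
\begin{enumerate}
\item Run $\Test$ on both tables.
\item Choose $z=(x,y)\in\F^{2M}$, $w\in\F^{2M}$ and $g\in\Gamma^2$. Use $\Read$ to obtain
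\[
\chi(x),\quad \chi(y),\quad S(z,\bar o),\quad S(\bar o,w),\quad S(z,w),\quad S(gz,gw).
\]
\item Accept if no call has rejected and the values obtained satisfy
\[
S(z,\bar o)=P_\chi(x,y),\qquad S(\bar o,w)=0,\qquad S(gz,gw)=S(z,w).
\]
\end{enumerate}
\end{framed}

\paragraph{Completeness.} Take a proper coloring with colors in $\F_3$, and give the unused elements of $\Gamma$ the color $0$. Let $\chi$ be its extension, which has degree at most $18d$. By Fact~\ref{fact:colors}, \eqref{eq:edges} holds. So $P_\chi$, which has degree at most $72d$, vanishes on $\Gamma^2\bar o$. Lemma~\ref{lem:zero} supplies $S$ of degree at most $72d+36d=D$. The honest tables of $\chi$ and $S$ are always accepted.

\paragraph{Soundness.} The following claim shows that, on a graph that is not $3$-colorable, a round rejects with probability more than $\eps$.

\begin{claim}\label{claim:sound}
Suppose that a round rejects with probability at most $\eps$. Then Theorem~\ref{thm:ldt} applies to both tables. If $\chi$ is the function it gives for the first table, then $u\mapsto\lambda(\chi(uo))$ is a proper $3$-coloring.
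\end{claim}

\begin{proof}
Step~1 ensures that the theorem applies. It gives functions $\chi$ and $S$ of line degree at most $D$, and so $P_\chi$ has line degree at most $3D$. Suppose that \eqref{eq:edges} fails. By Lemma~\ref{lem:zero}, the true values of $\chi$ and $S$ violate an equation of Step~3 with probability at least $\frac12(1-\frac{3D}{Q-1})\ge0.49$. The probability that one of the six reads in Step~2 returns a wrong value is at most $0.06$. Hence the round rejects with probability at least $0.43$, a contradiction. So \eqref{eq:edges} holds, and Fact~\ref{fact:colors} finishes the proof.
\end{proof}

\paragraph{Efficiency.} The tables have $Q^{O(m)}=(2d)^{O(m)}$ entries. Each entry consists of at most $D+1$ field elements, which take $O(d\log(2d))$ bits. (A bit string that encodes no entry is read as zero.) A round makes $18$ nonadaptive queries. It runs in time $\poly(n,Q^m)$, including the construction of $\F$, $\Gamma$ and $\widehat E$.

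The random choices of a round form a uniform element of a set $\Omega$ of size $Q^{O(m)}$. To use coins, map $\{0,1\}^{\lceil\log|\Omega|\rceil}$ onto $\Omega$ by reduction modulo $|\Omega|$. Each element gets probability at least $1/(2|\Omega|)$, so rejection probabilities drop by at most a factor of $2$. With $2/\eps$ rounds, the soundness error is at most $(1-\eps/2)^{2/\eps}<1/2$, and the number of coins is $O(m\log(2d))$. This proves Theorem~\ref{thm:strong}, and with it Theorem~\ref{thm:main}.\qed

\section{The PCP Theorem with One Composition}\label{sec:composition}

This section follows the standard method of~\cite{DR06,BGHSV06}, as does~\cite{ABSSW25}. We use the textbook reduction from circuits, through $3$-SAT, to $3$-coloring~\cite{GJS76}. In polynomial time it turns a Boolean circuit $\varphi$ with $h$ inputs into a graph with $O(|\varphi|)$ vertices, including $v_0,v_1,\dots,v_h$, with the following property. As $\psi$ ranges over the proper $3$-colorings, the strings $(\mathbf 1[\psi(v_i)=\psi(v_0)])_{i=1}^h$ are exactly the satisfying assignments of $\varphi$. The size $|\varphi|$ counts the inputs.

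\begin{lemma}[Inner verifier]\label{lem:inner}
Fix an integer $K\ge1$. There is a verifier that takes a circuit $\varphi$ as input and has oracle access to an assignment $\sigma$ and a binary proof. It tosses $O_K(|\varphi|^{1/K})$ coins and reads $O_K(1)$ bits. If $\varphi(\sigma)=1$, some proof is always accepted. If $\sigma$ has relative distance at least $\rho\in(0,1]$ from every satisfying assignment, then each proof is rejected with probability at least $\eps\rho/2$.
\end{lemma}

\begin{proof}
Run one round from Section~\ref{sec:main} on the graph of $\varphi$, with the second choice of parameters in Corollary~\ref{cor:ends}. In addition, choose $i\in\{1,\dots,h\}$ and use $\Read$ to obtain $\chi(v_io)$ and $\chi(v_0o)$. Check that their images under $\lambda$ are equal if and only if $\sigma_i=1$.

For completeness, use a coloring that corresponds to $\sigma$. For soundness, suppose that the round rejects with probability at most $\eps$. By Claim~\ref{claim:sound}, $\chi$ defines a proper coloring, and hence a satisfying assignment. This assignment differs from $\sigma$ at $i$ with probability at least $\rho$, so the added check rejects with probability at least $0.98\rho$. Thus the rejection probability is always at least $\eps\rho$. Passing to coins loses at most a factor of $2$.
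\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcp}]
The outer verifier is that of Section~\ref{sec:main}, with the first choice of parameters in Corollary~\ref{cor:ends}. It reads $\ell=O(1)$ symbols of $a=\poly(\log n)$ bits. Once its coins $R$ are fixed, it only evaluates univariate polynomials of degree $D$ and compares field expressions. So its decision has a circuit of size $\poly(\log n)$.

Encode each symbol by a binary linear code of length $\poly(a)$ and relative distance at least $1/4$, such as Reed--Solomon concatenated with Hadamard. Let $\varphi_R$ be the circuit that takes the $\ell$ queried blocks and checks that they are codewords whose messages the outer verifier accepts. By linear algebra, $|\varphi_R|\le(\log n)^K$ for some constant $K$.

The new proof consists of the encoded symbols and, for each $R$, a proof for Lemma~\ref{lem:inner}. The new verifier chooses $R$ and runs the inner verifier on $\varphi_R$ and the queried blocks. It uses $O(\log n)$ coins and polynomial time, reads $O(1)$ bits, and has perfect completeness.

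Suppose that the graph is not $3$-colorable. Decode every block to a nearest codeword. The outer verifier rejects the resulting proof for at least half of all $R$. For such an $R$, any satisfying assignment of $\varphi_R$ contains, in some position, a codeword other than the decoded one. That codeword has relative distance at least $1/8$ from the actual block. So Lemma~\ref{lem:inner} applies with $\rho=1/(8\ell)$, and the new verifier rejects with probability at least $\eps/(32\ell)$. A constant number of repetitions completes the proof.
\end{proof}

\begin{thebibliography}{ALMSS98}

\bibitem[ABSSW25]{ABSSW25} P.~Amireddy, A.~R. Behera, S.~Srinivasan, M.~Sudan and S.~V. Willumsgaard. Ideals, Macaulay bases, and PCPs. STOC 2026. arXiv:2511.03703, version of March 24, 2026.

\bibitem[ABSSW26]{ABSSW26} P.~Amireddy, A.~R. Behera, S.~Srinivasan, M.~Sudan and S.~V. Willumsgaard. A simple algebraic proof of the PCP theorem. arXiv:2608.17429, 2026.

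\bibitem[ALMSS98]{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45(3), 1998.

\bibitem[AS98]{AS98} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45(1), 1998.

\bibitem[Bay82]{Bay82} D.~Bayer. \emph{The division algorithm and the Hilbert scheme}. PhD thesis, Harvard University, 1982.

\bibitem[BGHSV06]{BGHSV06} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.} 36(4), 2006.

\bibitem[BKKM16]{BKKM16} E.~Ben-Sasson, Y.~Kaplan, S.~Kopparty and O.~Meir, with an appendix by H.~Stichtenoth. Constant rate PCPs for Circuit-SAT with sublinear query complexity. \emph{J. ACM} 63(4), 2016.

\bibitem[BS08]{BS08} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.} 38(2), 2008.

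\bibitem[Din07]{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54(3), 2007.

\bibitem[DR06]{DR06} I.~Dinur and O.~Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.} 36(4), 2006.

\bibitem[FS95]{FS95} K.~Friedl and M.~Sudan. Some improvements to total degree tests. ISTCS 1995.

\bibitem[GJ26]{GJ26} W.~Gay and F.~G. Jeronimo. Constant-query PCPs of length $O(n\log n)$ for Circuit-SAT via code-to-PCP holography. arXiv:2611.37771, 2026.

\bibitem[GJS76]{GJS76} M.~R. Garey, D.~S. Johnson and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1(3), 1976.

\bibitem[Gol25]{Gol25} O.~Goldreich. Proving the PCP theorem with 1.5 proof compositions (or yet another PCP construction). ECCC TR25-182, 2025.

\bibitem[LFKN92]{LFKN92} C.~Lund, L.~Fortnow, H.~Karloff and N.~Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM} 39(4), 1992.

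\bibitem[PS94]{PS94} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic proofs. STOC 1994.

\bibitem[RS96]{RS96} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25(2), 1996.

\bibitem[Sud92]{Sud92} M.~Sudan. \emph{Efficient checking of polynomials and proofs and the hardness of approximation problems}. PhD thesis, University of California, Berkeley, 1992.

\end{thebibliography}

\appendix
\section{Analysis of the Low-degree Test}\label{app:ldt}

We prove Theorem~\ref{thm:ldt}. Recall that $Q\ge D^2/\eps$. We start with the classical bivariate step, which has a short proof over a field this large.

\begin{lemma}[Rows and columns]\label{lem:grid}
Let $0\le\gamma\le1/4$, and let $X\subseteq\F$ have more than $4D^2$ elements. Let $R_t$ $(t\in\F)$ and $C_s$ $(s\in X)$ be polynomials of degree at most $D$. Suppose that, for each $s\in X$, we have $C_s(t)=R_t(s)$ for all but at most $\gamma Q$ values of $t$. Then there is a polynomial $B(s,t)$, of degree at most $D$ in each variable, such that $B(s,\cdot)=C_s$ for all $s\in X$, and $B(\cdot,t)=R_t$ for all but at most $2\gamma Q$ values of $t$.
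\end{lemma}

\begin{proof}
Put $h=\lfloor2\gamma Q\rfloor$, so that $Q-\gamma Q-h\ge Q/4>D$. Fix $X_0\subseteq X$ of size $2D+1$. At most $(2D+1)\gamma Q<(D+1)(h+1)$ pairs in $X_0\times\F$ have $C_s(t)\ne R_t(s)$. Hence some nonzero polynomial $W(s,t)$, of degree at most $D$ in $s$ and $h$ in $t$, vanishes on all these pairs. By interpolation there is a polynomial $U(s,t)$, of degree at most $2D$ in $s$ and $h+D$ in $t$, with $U(s,\cdot)=W(s,\cdot)C_s$ for $s\in X_0$.

For each $t$, the polynomials $U(\cdot,t)$ and $W(\cdot,t)R_t$ agree on $X_0$, so they are equal. For each $s\in X$, the polynomials $U(s,\cdot)$ and $W(s,\cdot)C_s$ therefore agree at $Q-\gamma Q>h+D$ or more points, so they are equal too. Thus
\[
W(s,t)\,\big(R_t(s)-C_s(t)\big)=0\qquad\text{on }X\times\F .
\]
Let $Y$ be the set of $t$ for which $W(\cdot,t)$ is not the zero polynomial. Then $|Y|\ge Q-h$. For each $t\in Y$ we have $R_t(s)=C_s(t)$ for all but at most $D$ values $s\in X$.

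Choose $B$, of degree at most $D$ in each variable, with $B(\cdot,t)=R_t$ at $D+1$ fixed values $t\in Y$. For all but at most $D(D+1)$ values $s\in X$, the polynomials $B(s,\cdot)$ and $C_s$ agree at those $D+1$ values and so are equal. Consequently, for every $t\in Y$, the polynomials $B(\cdot,t)$ and $R_t$ agree at $|X|-D(D+1)-D>D$ or more points and are equal. Finally, for every $s\in X$, the polynomials $B(s,\cdot)$ and $C_s$ agree at $|Y|-\gamma Q>D$ or more points and are equal.
\end{proof}

Now fix a table $(f,L)$ that $\Test$ rejects with probability at most $\eps$.

\begin{definition}
A point $z$ is \emph{$\eta$-decodable to} $v\in\F$ if there are polynomials $C_b$ $(b\in\F^N)$ of degree at most $D$, all with $C_b(0)=v$, such that $\Pr_{b,t}[C_b(t)\ne f(z+tb)]\le\eta$.
\end{definition}

\begin{observation}\label{obs:unique}
If $z$ is $\eta$-decodable to $v$, then $\Read(z)$ returns a value other than $v$ with probability at most $\eta+\eps$. If moreover $\eta\le1/3$, then $z$ is not $\frac13$-decodable to any other value.
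\end{observation}

\begin{proof}
For any polynomials $C'_b$ of degree at most $D$,
\[
\Pr_{b,t}\big[C'_b(0)\ne v\ \text{ and }\ C'_b(t)=f(z+tb)\big]\le\eta+D/Q\le\eta+\eps .
\]
Indeed, in this event either $C_b(t)\ne f(z+tb)$, or $t$ is a root of the nonzero polynomial $C_b-C'_b$. For the first claim take $C'_b=L_{z,b}$. For the second, polynomials witnessing another value would give the event probability at least $2/3$.
\end{proof}

\begin{lemma}[Propagation along a line]\label{lem:propagate}
Let $\eps\le\eta\le1/50$, let $z,w\in\F^N$, and let $A\subseteq\F$ have size at least $Q/2$. Suppose that $z+sw$ is $\eta$-decodable to $v(s)$ for each $s\in A$. Then exactly one polynomial $p$ of degree at most $D$ agrees with $v$ on at least two thirds of $A$, and $z$ is $50\eta$-decodable to $p(0)$.
\end{lemma}

\begin{proof}
Two such polynomials would agree at $|A|/3>D$ or more points, so there is at most one. Choose $a,b\in\F^N$ and consider the surface
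\[
\phi(s,t)=(z+sw)+t(a+sb)=(z+ta)+s(w+tb).
\]
For $s\in A$, let $C_s$ be the polynomial that the decodability of $z+sw$ provides in the direction $a+sb$. This direction is uniform, and $C_s(0)=v(s)$. For $t\in\F$, let $R_t=L_{z+ta,\,w+tb}$. The pair $(z+ta,w+tb)$ is uniform unless $t=0$, which has probability $1/Q\le\eps$. Over random $a$, $b$, $s\in A$ and $t\in\F$, we therefore have
\[
\Pr[C_s(t)\ne f(\phi(s,t))]\le\eta,\qquad
\Pr[R_t(s)\ne f(\phi(s,t))]\le3\eps,\qquad
\Pr[R_t(0)\ne f(z+ta)]\le2\eps .
\]
The last two bounds come from the two comparisons made by $\Test$. In the middle one, restricting $s$ to $A$ costs a factor of at most $2$. Let $\beta=\beta(a,b)$ be the fraction of pairs in $A\times\F$ with $C_s(t)\ne R_t(s)$. Then $\mathbb E[\beta]\le4\eta<1/12$.

Consider any $a,b$ with $\beta\le1/12$; there is at least one such pair. Let $X$ be the set of $s\in A$ for which $C_s(t)\ne R_t(s)$ for at most $3\beta Q$ values of $t$. By Markov's inequality, $|X|\ge2|A|/3>4D^2$. Apply Lemma~\ref{lem:grid} with $\gamma=3\beta$ to obtain $B$. Since $B(s,0)=v(s)$ on $X$, the polynomial $p$ exists and equals $B(\cdot,0)$. By uniqueness, $p$ does not depend on $a,b$. The polynomial $C^*_{a,b}=B(0,\cdot)$ satisfies $C^*_{a,b}(0)=p(0)$, and $C^*_{a,b}(t)=R_t(0)$ for all but at most a $6\beta$ fraction of $t$.

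When $\beta>1/12$, let $C^*_{a,b}$ be the constant $p(0)$. In both cases $\Pr_t[C^*_{a,b}(t)\ne R_t(0)]\le12\beta$. Hence
\[
\Pr_{a,b,t}\big[C^*_{a,b}(t)\ne f(z+ta)\big]\le48\eta+2\eps\le50\eta .
\]
Fix a value of $b$ for which this bound holds. The polynomials $C^*_{a,b}$, indexed by the direction $a$, show that $z$ is $50\eta$-decodable to $p(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldt}]
\emph{Most points are decodable.} Let $\eta(z)$ be the probability that $\Read(z)$ does not return $f(z)$. Then $z$ is $\eta(z)$-decodable to $f(z)$: take $C_b=L_{z,b}$ if $L_{z,b}(0)=f(z)$, and the constant $f(z)$ otherwise. The average of $\eta(z)$ is at most $\eps$, so at least three quarters of all points are $4\eps$-decodable.

\emph{Every point is decodable.} Fix $z$. For $s\ne0$ and random $w$, the point $z+sw$ is uniform. So for some $w$, at least $\frac34(Q-1)\ge Q/2$ values of $s$ give a $4\eps$-decodable point. By Lemma~\ref{lem:propagate}, $z$ is $200\eps$-decodable to some value, which we call $F(z)$. By Observation~\ref{obs:unique}, $\Read(z)$ returns a different value with probability at most $201\eps<0.01$.

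\emph{The decoded function has low degree.} Fix $z,w$, and apply Lemma~\ref{lem:propagate} with $A=\F$, $v(s)=F(z+sw)$ and $\eta=200\eps$. It gives a polynomial $p$ such that $z$ is $0.1$-decodable to $p(0)$. Observation~\ref{obs:unique} yields $p(0)=F(z)$. If we start from $z+s_0w$ instead of $z$, the polynomial becomes $p(s+s_0)$, by uniqueness. Hence $p(s_0)=F(z+s_0w)$ for every $s_0\in\F$, and $F$ has line degree at most $D$.
\end{proof}

\end{document}
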